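\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DD}{\,\mathrm D}
\newcommand{\e}{\mathrm e}
\newcommand{\w}{\mathbf w}
\newcommand{\tl}{\tau_\lambda}
\newcommand{\sg}{\sigma_\lambda}
\newcommand{\gl}{g_\lambda}
\newcommand{\bp}{\bar\varphi}

\title{The Direct-Connectedness Function without Laces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the direct-connectedness function of the Poisson random connection model has a convergent expansion in core and shell graphs, in the whole range of intensities proposed by Jansen, Kolesnikov and Matzke. Graphs are grouped by their pivotal points, and each group is bounded by a product of double-connection probabilities. The bound follows from a thinning inequality and a summation by parts. Laces, the BK inequality and finite-volume approximation are not needed.

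The original theorem is not correct as printed, as we show by two examples. Our version changes one convention in the definition of shell graphs and prescribes the order of summation. We also show that the two intensity thresholds of the original theorem coincide.

\medskip
\noindent\emph{Keywords}: random connection model, Ornstein-Zernike equation, graphical expansions, pivotal points, triangular matrices.

\medskip
\noindent\emph{MSC 2020}: 60K35, 82B43, 60G55.
\end{abstract}

\section{Introduction and main result}

Series in the intensity are one of the few general tools for computing with continuum percolation. Coniglio, De Angelis and Forlani~\cite{CDF} derived such series for the pair-connectedness function and for the direct-connectedness function, its partner in the Ornstein-Zernike equation (OZE). The coefficients are sums over graphs with two kinds of edges. For the random connection model (RCM) on a Poisson process, Last and Ziesche~\cite{LZ} solved the OZE throughout the subcritical regime. They also proved that the solution is a convergent power series on some unspecified interval.

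Explicit ranges of convergence were proposed by Jansen, Kolesnikov and Matzke~\cite{JKM}, who resum the physicists' series by splitting every graph into a core and a shell. Their argument classifies shells by laces, evaluates each lace by induction, bounds a nested sum over all laces, applies the BK inequality of~\cite{HHLM}, and removes a finite-volume cutoff. We know of no other approach to their theorem.

We replace these steps by one observation. Fix the pivotal points and sum over everything else. The result is an entry of the inverse of a triangular matrix of probabilities. After normalization, the rows of this matrix decrease, and this forces the entries of its inverse to lie in $[-1,1]$. The statement of~\cite[Theorem~1.1]{JKM} turns out to be false as printed, so what we prove is a corrected version. The differences are listed after the theorem.

\medskip
Let $\varphi\colon\Rd\to[0,1]$ be measurable and even, with finite positive integral. After scaling space we may assume $\int\varphi=1$. The RCM $\xi$ has as its vertices a Poisson process $\eta$ of intensity $\lambda$, and distinct vertices $x,y$ are joined independently with probability $\varphi(x-y)$. We write $\xi^{x_1,\dots,x_k}$ for the model with the additional vertices $x_1,\dots,x_k$. Let $\tl(x_1,x_2)$ be the probability that $x_1$ and $x_2$ are connected in $\xi^{x_1,x_2}$. Let $\sg(x_1,x_2)$ be the probability that they are \emph{doubly connected}, that is, adjacent or joined by two paths with disjoint interiors. Translation-invariant functions of $(x_1,x_2)$ are also regarded as functions of $x_2-x_1$. The \emph{direct-connectedness function} $\gl$ is the integrable solution of the OZE
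\begin{equation}\label{eq:oze}
\tl=\gl+\lambda\,\gl*\tl .
\end{equation}
The two thresholds of~\cite{JKM} are
\[
\lambda_*:=\sup\Big\{\lambda\ge0:\ \sup_{x}\sum_{k\ge1}\lambda^{k-1}\sg^{*k}(x)<\infty\Big\},
\qquad
\tilde\lambda_*:=\sup\Big\{\lambda\ge0:\ \lambda\int\sg<1\Big\}.
\]
We denote by $\pi_\lambda(u_0,\dots,u_n)$ the total weight of all cores and shells with endpoints $u_0,u_n$ and pivotal points $u_1,\dots,u_{n-1}$. It is defined in~\eqref{eq:pi}, in terms of a shell function $h_\lambda$.

\begin{theorem}[Core-shell expansion of the direct-connectedness function]\label{thm:main}
We have $\lambda_*=\tilde\lambda_*$. For $\lambda<\lambda_*$, the OZE has exactly one integrable solution, and for all $x_1,x_2\in\Rd$,
\begin{equation}\label{eq:main}
\gl(x_1,x_2)=\sum_{n\ge1}\lambda^{n-1}\int_{(\Rd)^{n-1}}\pi_\lambda(x_1,u_1,\dots,u_{n-1},x_2)\dd\vec u_{[n-1]} .
\end{equation}
The expansion converges absolutely, with $|\pi_\lambda|$ under the integral. It does so uniformly in $(x_1,x_2)$, and in $L^1(\Rd,\mathrm dx_2)$ for every $x_1$. If $\lambda\int\tl<1$, the same holds with $|h_\lambda|$ in place of $h_\lambda$ in~\eqref{eq:pi}.
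\end{theorem}

Some comments are in order. Numbered items of~\cite{JKM} refer to its arXiv version.
\begin{itemize}
\item Theorem~1.1 of~\cite{JKM} asserts that their series (4.24) equals $\gl$ and converges absolutely for $\lambda<\lambda_*$, and that it converges in $L^1$ for $\lambda<\tilde\lambda_*$. We keep their range of intensities and their majorant $\sum_n\lambda^{n-1}\sg^{*n}$, and we make two changes. The first is a convention: as seen from a satellite vertex, a pivotal point belongs to the bag on its right, and accordingly neither satellites nor dangling vertices are attached to $x_2$. With the original convention, the series differs from that of $\gl$ at order $\lambda^2$.
\item The second change is that we take absolute values after integrating out the non-pivotal vertices. In~\cite[Theorem~4.12]{JKM} they are placed on the shell function itself. For the shell function used there, that claim fails in the one-dimensional Gilbert graph at an intensity below $\lambda_*$. Both failures are shown in Section~\ref{sec:jkm}.
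\item For the corrected shell function we prove this stronger form of absolute convergence only when $\lambda\int\tl<1$, which includes all $\lambda<1/2$. We do not know whether it holds up to $\lambda_*$. It does hold up to $\lambda_*$ for an averaged shell function, see~\eqref{eq:avg}.
\item The series~\eqref{eq:main} resums exactly the graphs that~\cite{JKM} set out to resum, namely the $2$-connected graphs of~\cite{CDF}; see Proposition~\ref{prop:phys}.
\item Cores, shells and stitches are taken from~\cite{JKM}. Proposition~\ref{prop:p} refines the classical formula for the law of a cluster (\cite[Proposition~6.2]{MR}, \cite[Proposition~3.1]{LZ}). Lemma~\ref{lem:thin} is a form of the cluster-conditioning argument behind the lace expansion for percolation~\cite{HS,HHLM}. We claim no novelty for Lemma~\ref{lem:tri}. Its proof is the summation by parts of the Enestr\"om-Kakeya theorem, and bounds of this kind are studied in~\cite{BF}. All three statements are proved below.
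\end{itemize}

\paragraph{Outline of the paper.} Section~\ref{sec:not} collects notation and identifies the two thresholds. Section~\ref{sec:two} treats connections with prescribed pivotal points. The expansion is defined and bounded in Section~\ref{sec:dcf}, and Section~\ref{sec:oze} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:disc}, on which the proof does not depend, compares the result with~\cite{CDF} and~\cite{JKM}.

\section{Fixing notation}\label{sec:not}

\subsection{General notation}

We write $[n]=\{1,\dots,n\}$ and $\vec u_{[n]}=(u_1,\dots,u_n)$. Integration over finite subsets of $\Rd$ is abbreviated by
\[
\int F(V)\DD V:=\sum_{m\ge0}\frac{\lambda^m}{m!}\int_{(\Rd)^m}F(\{v_1,\dots,v_m\})\dd\vec v_{[m]} .
\]
Thus $\int\prod_{v\in V}a(v)\DD V=\exp(\lambda\int a)$ for integrable $a$. For finite sets $A,B$, put
\[
\bp(A,B):=\prod_{x\in A,\,y\in B}\big(1-\varphi(x-y)\big),\qquad
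N(A):=\exp\Big\{-\lambda\int\big(1-\bp(A,y)\big)\dd y\Big\}.
\]
Differently labelled points count as different vertices even when their positions agree. This convention matters only on null sets, such as $\{x_1=x_2\}$.

\subsection{Graph theory}

If $x$ and $y$ are connected in a graph, a third vertex is \emph{pivotal} when it lies on every path between them. All self-avoiding paths from $x$ to $y$ visit the pivotal points in the same order. By Menger's theorem, $x$ and $y$ are doubly connected exactly when they are connected and there is no pivotal point.

A \emph{$(\pm)$-graph} is a graph with a sign on each edge. Its weight $\w^\pm$ is the product of $\varphi(x-y)$ over the $(+)$-edges $xy$ and of $-\varphi(x-y)$ over the $(-)$-edges. The weight $\w$ of an unsigned graph is the product of $-\varphi(x-y)$ over all edges. Let $\Gamma(X)$ be the RCM on a fixed finite vertex set $X$. A pair without a $(+)$-edge contributes $1-\varphi$ in total. Hence, for any graph property $\mathfrak P$,
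\begin{equation}\label{eq:pm}
\sum_{G\text{ on }X:\ \text{the $(+)$-edges have }\mathfrak P}\w^\pm(G)=\mathbb P\big(\Gamma(X)\text{ has }\mathfrak P\big).
\end{equation}

\subsection{The random connection model}

We use two standard facts about Poisson processes (see~\cite{LP,LZ}). The first is that $N(A)$ is the probability that no point of $\eta$ is adjacent to the added points $A$. The second is the Mecke equation: for measurable $f\ge0$,
\[
\E\sum_{v_1,\dots,v_m\in\eta\text{ distinct}}f(\xi,\vec v_{[m]})=\lambda^m\int\E f(\xi^{v_1,\dots,v_m},\vec v_{[m]})\dd\vec v_{[m]} ,
\]
and likewise in the presence of added points. Both facts also hold for an intensity $\lambda\rho(y)$ with $0\le\rho\le1$, if each $\mathrm dy$ is replaced by $\rho(y)\dd y$. Such a process is obtained from $\eta$ by deleting points, which cannot create a double connection. In particular, $\sg$ is non-decreasing in $\lambda$.

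\begin{lemma}[The two thresholds agree]\label{lem:thr}
We have $\lambda_*=\tilde\lambda_*$. If $\lambda<\lambda_*$, then
\[
\lambda\le s:=\lambda\int\sg<1,\qquad \lambda\int\tl\le\frac{\lambda}{1-\lambda},
\]
and the clusters of added points are almost surely finite.
\end{lemma}

\begin{proof}
If $\lambda<\tilde\lambda_*$, then $s<1$ by monotonicity, and $\lambda^{k-1}\sg^{*k}\le s^{k-1}$. So $\tilde\lambda_*\le\lambda_*$.

If $\lambda>\tilde\lambda_*$, monotonicity gives $\lambda\int\sg>1$. Then $t:=\lambda\int_B\sg>1$ for some ball $B$ around the origin. The integral of $\lambda^k\sg^{*k}$ over $kB$ is at least $t^k$, so its supremum is at least $t^k/(k^d|B|)$, which is unbounded. So $\lambda_*\le\tilde\lambda_*$.

Finally, $\sg\ge\varphi$ gives $\lambda\le s$. By the Mecke equation, the expected number of self-avoiding paths of length $k$ from an added point into $\eta$ is $\lambda^k$. Hence the expected number $\lambda\int\tl$ of Poisson points connected to it is at most $\lambda/(1-\lambda)$.
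\end{proof}

From now on, $\lambda<\lambda_*$.

\section{Fixing ideas: The two-point function with prescribed pivotal points}\label{sec:two}

For $n\ge1$ and $\vec u=(u_0,\dots,u_n)$, let $p_\lambda(\vec u)$ be the probability that $u_0$ is connected to $u_n$ in $\xi^{u_0,\dots,u_n}$ and that the pivotal points are exactly $u_1,\dots,u_{n-1}$, in this order. Then $p_\lambda(u_0,u_1)=\sg(u_0,u_1)$, and the Mecke equation gives
\begin{equation}\label{eq:tau}
\tl(x_1,x_2)=\sum_{n\ge1}\lambda^{n-1}\int p_\lambda(x_1,u_1,\dots,u_{n-1},x_2)\dd\vec u_{[n-1]} .
\end{equation}

Insert disjoint finite sets $V_i$, called \emph{bags}, to form $\vec W=(u_0,V_0,u_1,\dots,V_{n-1},u_n)$. Let $W$ be the set of all these points, and put
\[
C_i:=\{u_i\}\cup V_i,\qquad D_i:=V_i\cup\{u_{i+1}\},\qquad \overline V_i:=C_i\cup D_i,\qquad A_j:=C_0\cup\dots\cup C_{j-1}.
\]
Each pair of points of $W$ either lies in a unique $\overline V_i$, or joins $A_j$ to $D_j$ for a unique $j\in[n-1]$, but not both. For a graph containing $W$, consider two conditions:
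\begin{itemize}
\item[(a)] for $0\le i<n$, the subgraph on $C_i$ is connected, and $u_i,u_{i+1}$ are doubly connected within $\overline V_i$;
\item[(b)] for $j\in[n]$, no vertex outside $A_j$ other than $u_j$ is adjacent to $A_j$.
\end{itemize}
Let $c(u_i,V_i,u_{i+1})$ be the probability that $\Gamma(\overline V_i)$ meets the $i$-th requirement in (a). Define
\[
c(\vec W):=\prod_{i=0}^{n-1}c(u_i,V_i,u_{i+1}),\qquad
\bar h_\lambda(\vec W):=N(A_n)\prod_{j=1}^{n-1}\bp(A_j,D_j),
\]
and write $\mathrm D\vec V=\mathrm DV_0\cdots\mathrm DV_{n-1}$.

\begin{prop}[Decomposition into bags]\label{prop:p}
We have $p_\lambda(\vec u)=\int c(\vec W)\,\bar h_\lambda(\vec W)\DD\vec V$. The formula also holds for an intensity $\lambda\rho$ with $0\le\rho\le1$, with $\rho(y)\dd y$ in place of $\mathrm dy$.
\end{prop}

\begin{proof}
We claim that, almost surely, the event defining $p_\lambda(\vec u)$ occurs if and only if (a) and (b) hold for some bags in $\eta$, and that these bags are unique.

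Suppose (a) and (b) hold. Then $A_j$ is connected, so it is the cluster of $u_0$ after deleting $u_j$. This determines the bags and shows that $u_1,\dots,u_{n-1}$ are pivotal, in this order. By (a), every other vertex can be avoided.

Conversely, suppose the event occurs. Define $A_j$ as the cluster of $u_0$ after deleting $u_j$, and put $A_0=\varnothing$. These sets are finite and satisfy (b). The order of the pivotal points gives $A_j\cup\{u_j\}\subseteq A_{j+1}$ and $u_i\notin A_j$ for $i\ge j$, so we may set $C_j=A_{j+1}\setminus A_j$. A self-avoiding path from $u_0$ can leave $A_j$ only through $u_j$, and it cannot return. Hence $C_j$ is connected, and every self-avoiding path from $u_0$ to $u_n$ runs from $u_j$ to $u_{j+1}$ inside $\overline V_j$. As no point of $V_j$ is pivotal, (a) follows.

Now sum over the bags with the Mecke equation. Condition (a) has probability $c(\vec W)$. Condition (b) forbids the edges between $A_j$ and $D_j$ for $j\in[n-1]$, and those between $A_n$ and the points outside $W$. It is therefore independent of (a) and has probability $\bar h_\lambda(\vec W)$. We have not used that the intensity is constant.
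\end{proof}

\begin{lemma}[Removing the last bag]\label{lem:thin}
For $n\ge2$, we have $p_\lambda(u_0,\dots,u_n)\le p_\lambda(u_0,\dots,u_{n-1})\,\sg(u_{n-1},u_n)$.
\end{lemma}

\begin{proof}
Fix $\vec W'=(u_0,V_0,\dots,V_{n-2},u_{n-1})$ and put $\rho(y)=\bp(A_{n-1},y)$. Since
\[
1-\bp(A_n,y)=1-\rho(y)+\rho(y)\big(1-\bp(C_{n-1},y)\big),
\]
the product $c(\vec W)\bar h_\lambda(\vec W)$ equals $c(\vec W')\bar h_\lambda(\vec W')\rho(u_n)$ times
\[
c(u_{n-1},V_{n-1},u_n)\prod_{v\in V_{n-1}}\rho(v)\ \exp\Big\{-\lambda\int\rho(y)\big(1-\bp(C_{n-1},y)\big)\dd y\Big\}.
\]
By Proposition~\ref{prop:p} with a single bag, the integral of this expression over $V_{n-1}$ is the probability that $u_{n-1}$ and $u_n$ are doubly connected at intensity $\lambda\rho$. This is at most $\sg(u_{n-1},u_n)$. Use $\rho(u_n)\le1$ and integrate over the other bags.
\end{proof}

\section{The direct-connectedness function}\label{sec:dcf}

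\subsection{Motivation and rough outline}

Expanding $\bar h_\lambda$ produces $(-)$-edges between bags, as well as extra vertices, called satellites, that are tied to the bags. The shell function keeps the terms in which every pivotal point is bridged. We do not describe these terms explicitly. Instead we use inclusion-exclusion over the pivotal points that are \emph{not} bridged. This expresses $\pi_\lambda$ through $p_\lambda$, and Lemma~\ref{lem:thin} then supplies the monotonicity that controls the alternating sum.

\subsection{Definition}

\begin{definition}[Cores and shells]\label{def:shell}
Fix $\vec W$ as in Section~\ref{sec:two}.
\begin{enumerate}
\item A \emph{core graph} is a $(\pm)$-graph on $W$ in which every edge lies within some $\overline V_i$ and the $(+)$-edges satisfy (a).
\item Let $Y$ be a finite set of further points, the \emph{satellites}. A graph $H$ on $W\cup Y$ is \emph{admissible} if no satellite is isolated and every edge joins either $A_n$ to $Y$, or $C_i$ to $D_j$ with $i<j$.
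\item For $0\le i<j<n$, a \emph{stitch} from $i$ to $j$ is an edge between $C_i$ and $D_j$, or a satellite adjacent to both $C_i$ and $C_j$. It \emph{covers} the indices $i+1,\dots,j$. A \emph{shell graph} is an admissible graph whose stitches cover all of $[n-1]$.
\end{enumerate}
\end{definition}

\begin{definition}[Shell function and coefficients]
We set
\begin{equation}\label{eq:pi}
h_\lambda(\vec W):=\int\sum_{H\text{ shell graph on }W\cup Y}\w(H)\DD Y,\qquad
\pi_\lambda(\vec u):=\int\Big(\sum_{G\text{ core graph}}\w^\pm(G)\Big)h_\lambda(\vec W)\DD\vec V .
\end{equation}
\end{definition}

The first integral converges absolutely, even when taken over all admissible graphs. Indeed, there are finitely many choices of edges within $W$, and each satellite contributes at most $2^{|W|}$ after integration. By~\eqref{eq:pm}, the sum over core graphs equals $c(\vec W)$. Absolute convergence of the second integral is part of Lemma~\ref{lem:ie}.

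If the terms of~\eqref{eq:main} are sorted by the number $r=|W|-2$, the expansion takes the form
\begin{equation}\label{eq:rform}
\sum_{r\ge0}\frac{\lambda^r}{r!}\int_{(\Rd)^r}\sum_{\vec W}\Big(\sum_{G\text{ core graph}}\w^\pm(G)\Big)h_\lambda(\vec W)\dd x_3\cdots\mathrm dx_{r+2}
\end{equation}
of~\cite[(4.24)]{JKM}, where $\vec W$ runs over the arrangements of $\{x_1,\dots,x_{r+2}\}$ with $u_0=x_1$ and $u_n=x_2$. The order of summation in~\eqref{eq:main} is that of~\cite[(4.26)]{JKM}.

\subsection{Analysis of the shell function: Summation by parts}

The convergence of the expansion rests on the following estimate, which we derive from two lemmas.

\begin{prop}[Bound on the coefficients]\label{prop:bound}
For all $\vec u$, we have $|\pi_\lambda(\vec u)|\le\prod_{i=0}^{n-1}\sg(u_i,u_{i+1})$.
\end{prop}

For fixed $\vec u$ and $a<b$, abbreviate $p(a,b)=p_\lambda(u_a,\dots,u_b)$.

\begin{lemma}[Inclusion-exclusion]\label{lem:ie}
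We have
\begin{equation}\label{eq:alt}
\pi_\lambda(\vec u)=\sum_{0=j_0<\dots<j_m=n}(-1)^{m-1}\prod_{l=1}^m p(j_{l-1},j_l),
\end{equation}
where $m\ge1$ is summed over as well. The integral $\int c(\vec W)|h_\lambda(\vec W)|\DD\vec V$ is at most the same sum without signs.
\end{lemma}

\begin{proof}
By inclusion-exclusion, $h_\lambda(\vec W)=\sum_{S\subseteq[n-1]}(-1)^{|S|}h_S$, where $h_S$ is the total weight of the admissible graphs that cover no index in $S$. Write $S=\{j_1<\dots<j_{m-1}\}$. It cuts $\{0,\dots,n-1\}$ into the runs $\{j_{l-1},\dots,j_l-1\}$, and a graph contributes to $h_S$ exactly when each stitch stays within one run.

Thus an edge between $C_i$ and $D_j$, $i<j$, is optional if $i$ and $j$ lie in the same run, giving a factor $1-\varphi$, and is forbidden otherwise. Each satellite chooses a non-empty set of neighbors in one of the disjoint sets $B_l=C_{j_{l-1}}\cup\dots\cup C_{j_l-1}$. A satellite at $y$ therefore has weight $\sum_l(\bp(B_l,y)-1)$, and integration over $Y$ gives $\prod_lN(B_l)$. Altogether,
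\[
h_S=\prod_{l=1}^m\bar h_\lambda(u_{j_{l-1}},V_{j_{l-1}},\dots,u_{j_l})\ge0 .
\]
By Proposition~\ref{prop:p}, applied to each run, $\int c(\vec W)\,h_S\DD\vec V=\prod_lp(j_{l-1},j_l)$. Both claims follow.
\end{proof}

\begin{lemma}[Triangular arrays with decreasing rows]\label{lem:tri}
Suppose that $1=q(a,a)\ge q(a,a+1)\ge\dots\ge q(a,n)\ge0$ for $0\le a\le n$. Then
\[
\Big|\sum_{0=j_0<\dots<j_m=n}(-1)^m\prod_{l=1}^mq(j_{l-1},j_l)\Big|\le1 .
\]
\end{lemma}

\begin{proof}
Let $f(a)$ be the same signed sum with $j_0=a$, so that $f(n)=1$. Splitting off the first factor shows that $\sum_{b=a}^nq(a,b)f(b)=0$ for $a<n$. With $F(a)=f(a)+\dots+f(n)$, summation by parts turns this into
\[
F(a)=\sum_{b=a+1}^n\big(q(a,b-1)-q(a,b)\big)F(b).
\]
The coefficients are non-negative and add up to at most $1$. Since $F(n)=1$, downward induction gives $0\le F\le1$. Hence $|f(0)|=|F(0)-F(1)|\le1$.
\end{proof}

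\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Write $\sigma_i=\sg(u_i,u_{i+1})$. Iterating Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:pb}
p(a,b)\le\sigma_a\cdots\sigma_{b-1}.
\end{equation}
So if some $\sigma_i$ vanishes, every term of~\eqref{eq:alt} does. Otherwise put $q(a,a)=1$ and $q(a,b)=p(a,b)/(\sigma_a\cdots\sigma_{b-1})$. Then $q(a,a+1)=1$, and $q(a,b)$ is non-increasing in $b$ by Lemma~\ref{lem:thin}. Divide~\eqref{eq:alt} by $\sigma_0\cdots\sigma_{n-1}$ and apply Lemma~\ref{lem:tri}.
\end{proof}

\section{The Ornstein-Zernike equation}\label{sec:oze}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The thresholds agree by Lemma~\ref{lem:thr}. Let $P_n$ and $Q_n$ be the $n$-th terms of~\eqref{eq:tau} and~\eqref{eq:main}. By~\eqref{eq:pb} and Proposition~\ref{prop:bound}, both are bounded by $\lambda^{n-1}\sg^{*n}$, even with absolute values under the integral. This majorant has supremum at most $s^{n-1}$ and integral $s^{n-1}\int\sg$, where $s<1$. Hence $g:=\sum_nQ_n$ converges absolutely, uniformly and in $L^1$.

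Sorting the terms of~\eqref{eq:alt} by $j=j_{m-1}$ gives
\[
p_\lambda(u_0,\dots,u_n)=\pi_\lambda(u_0,\dots,u_n)+\sum_{j=1}^{n-1}\pi_\lambda(u_0,\dots,u_j)\,p_\lambda(u_j,\dots,u_n).
\]
After integration this reads $P_n=Q_n+\lambda\sum_{j=1}^{n-1}Q_j*P_{n-j}$. The bounds above allow us to sum over $n$, and we obtain $\tl=g+\lambda\,g*\tl$ at every point.

If $f$ is the difference of two integrable solutions of~\eqref{eq:oze}, then $f+\lambda f*\tl=0$. It follows that
\[
f*\tl=f*(g+\lambda\,g*\tl)=(f+\lambda f*\tl)*g=0,
\]
and so $f=0$. This proves uniqueness and~\eqref{eq:main}.

Finally, by the second part of Lemma~\ref{lem:ie} and by~\eqref{eq:tau}, the expansion with $|h_\lambda|$ in place of $h_\lambda$ is at most $\sum_{m\ge1}\lambda^{m-1}\tl^{*m}$. If $\lambda\int\tl<1$, this majorant is bounded and integrable, and the tails of the expansion tend to zero in $L^1$. They also tend to zero uniformly, because for each fixed $m$ their contribution is bounded by a tail of $\sum_n\binom{n-1}{m-1}s^{n-1}$.
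\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Connections to the physicists' expansion}

For bounded measurable $\Lambda$, define $p_\lambda^\Lambda$ and $\pi_\lambda^\Lambda$ using the intensity $\lambda\mathbf 1_\Lambda$. Sections~\ref{sec:two} and~\ref{sec:dcf} apply unchanged, so~\eqref{eq:alt} and Proposition~\ref{prop:bound} hold for them. Since clusters are finite, $p^\Lambda_\lambda\to p_\lambda$ as $\Lambda\nearrow\Rd$. By dominated convergence, the finite-volume version of~\eqref{eq:main} tends to $\gl$.

The expansion of~\cite{CDF}, as stated in~\cite[(4.1)]{JKM}, runs over the connected $(\pm)$-graphs in which $x_1$ and $x_2$ are joined by $(+)$-edges and, with signs ignored, have no pivotal point. Our coefficients collect exactly these graphs. Let $\mathcal F(\vec u)$ be the class of $(\pm)$-graphs whose $(+)$-edges connect $u_0$ to $u_n$ with pivotal points $u_1,\dots,u_{n-1}$, in this order.

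\begin{prop}[The coefficients as sums over $2$-connected graphs]\label{prop:phys}
We have
\[
\pi^\Lambda_\lambda(\vec u)=\sum_{m\ge0}\frac{\lambda^m}{m!}\int_{\Lambda^m}\sum_F\w^\pm(F)\dd\vec z_{[m]},
\]
where $F$ runs over the connected graphs in $\mathcal F(\vec u)$ on $\{u_0,\dots,u_n,z_1,\dots,z_m\}$ that have no pivotal point for $u_0,u_n$ when signs are ignored.
\end{prop}

\begin{proof}
Consider the analogous series for other classes of graphs. By~\eqref{eq:pm}, the series for all of $\mathcal F(\vec u)$ is $\e^{\lambda|\Lambda|}p^\Lambda_\lambda(\vec u)$. So $p^\Lambda_\lambda$ and $\pi^\Lambda_\lambda$ are entire in $\lambda$, and it suffices to compare coefficients. The $(\pm)$-graphs on any finite set have total weight $1$, so the components not containing $u_0$ contribute $\e^{\lambda|\Lambda|}$. Thus $p^\Lambda_\lambda(\vec u)$ is the series for the connected graphs in $\mathcal F(\vec u)$.

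Ignoring signs, call a component of some $F-u_i$ \emph{pendant} if it contains none of $u_0,\dots,u_n$. An edge meeting it lies on no self-avoiding path from $u_0$ to $u_n$. Flipping the sign of one such edge, chosen from the unsigned graph, preserves $\mathcal F(\vec u)$ and reverses the weight. So graphs with pendant components may be dropped from both series.

Among the remaining graphs, those in which $u_{j_1},\dots,u_{j_{m-1}}$ are pivotal with signs ignored are exactly the concatenations of such graphs for the tuples $(u_{j_{l-1}},\dots,u_{j_l})$. Their series is $\prod_lp^\Lambda_\lambda(u_{j_{l-1}},\dots,u_{j_l})$. Only $u_1,\dots,u_{n-1}$ can be pivotal, so inclusion-exclusion yields the right-hand side of~\eqref{eq:alt}.
\end{proof}

\subsection{Connections to Jansen, Kolesnikov and Matzke}\label{sec:jkm}

In~\cite[Definition~4.1]{JKM}, a shell graph $H$ is required to leave no pivotal point when added to the core graph $G$. This condition is said to depend on $G$ only through $\vec W$, which the series (4.24) presupposes. It is then evaluated as a covering condition (Definitions~4.4 and~4.5 and Lemma~4.10 there). That condition is our Definition~\ref{def:shell}, except that satellites may also be adjacent to $u_n$, and that a satellite is a stitch from $i$ to $j$ when it is adjacent to $C_i$ and $D_j$. Let $h^\circ_\lambda$ be the resulting shell function. The core graphs of~\cite{JKM} are ours, together with those in which part of the last bag hangs off $u_n$. Their total weight is a probability that is at least $c(\vec W)$.

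\paragraph{The second-order coefficient.} Take $\vec W=(x_1,\varnothing,u,\{z\},x_2)$. Let $G$ consist of the $(+)$-edges $x_1u$, $ux_2$, $uz$, and let $H$ be the edge $x_1z$. Then $H$ satisfies the covering condition, yet $u$ is still pivotal in the union. It would not be if $G$ also contained $zx_2$. So the absence of pivotal points does depend on $G$.

A point covered in the sense of~\cite{JKM} can remain pivotal only if a core vertex hangs off it. On at most four vertices, the graph above is therefore the only discrepancy. Hence the $\lambda^2$-coefficient of~\cite[(4.24)]{JKM} differs from that of $\gl$, which is given by the physicists' expansion, by
\[
-\iint\varphi(x_1-u)\,\varphi(u-x_2)\,\varphi(u-z)\,\varphi(z-x_1)\dd u\dd z .
\]
For the Gilbert graph this does not vanish when $x_2$ is close to $x_1$. Under Definition~\ref{def:shell}, the term is cancelled by the graph in which $z$ is a satellite adjacent to $x_1$ and $u$.

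\paragraph{Absolute convergence.} In~\cite[(4.27)]{JKM}, a sum of probabilities over $\vec W$ is bounded by the probability of a union. The events are not disjoint, because one vertex set can be divided into bags in many ways. The conclusion~\cite[Theorem~4.12]{JKM} fails as well.

\begin{prop}[Divergence below the threshold]
Let $d=1$, $\varphi=\mathbf 1_{[-1/2,1/2]}$ and $\lambda=0.91$. Then $\lambda<\lambda_*$, but the series~\textup{\cite[(4.24)]{JKM}} with $|h^\circ_\lambda|$ in place of $h^\circ_\lambda$ diverges for all $x_1,x_2$.
\end{prop}

\begin{proof}
If $x>j/2$ with $j\ge1$ and $0$ is doubly connected to $x$, then each interval $((i-1)/2,i/2]$, $i\in[j]$, contains at least two Poisson points. For one interval this has probability $\theta=1-\e^{-\lambda/2}(1+\lambda/2)$. Hence $\lambda\int\sg\le\lambda/(1-\theta)<0.99$. This bound is continuous in $\lambda$, so $\lambda<\lambda_*$.

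Suppose that $|u_{i+1}-u_i|\le1/4$ for all $i$, and apply inclusion-exclusion to $h^\circ_\lambda$ as in Lemma~\ref{lem:ie}. If $j\notin S$, the edge $u_{j-1}u_{j+1}$ is optional and gives the factor $1-\varphi(u_{j+1}-u_{j-1})=0$. So only $S=[n-1]$ contributes. There are then no edges within $W$, and each satellite has its neighbors in a single $\overline V_i$. The neighborhood $\{u_j\}$ lies in two of these sets, so a satellite at $y$ has weight
\[
\sum_{i=0}^{n-1}\big(\bp(\overline V_i,y)-1\big)+\sum_{j=1}^{n-1}\varphi(u_j-y).
\]
Therefore
\[
|h^\circ_\lambda(\vec W)|=\e^{\lambda(n-1)}\prod_{i=0}^{n-1}N(\overline V_i)\ \ge\ \e^{\lambda(n-1)}\prod_{i=0}^{n-1}N(C_i)\,\e^{-\lambda|u_{i+1}-u_i|}.
\]
By Proposition~\ref{prop:p}, $\int c(u_i,V_i,u_{i+1})N(C_i)\DD V_i=\sg(u_i,u_{i+1})=1$. So the series is at least
\[
\sum_{n\ge1}(\lambda\e^\lambda)^{n-1}\psi^{*n}(x_2-x_1),\qquad \psi(x):=\e^{-\lambda|x|}\mathbf 1_{\{|x|\le1/4\}} .
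\]
By the local limit theorem, $\psi^{*n}(x)$ is of order $n^{-1/2}(\int\psi)^n$ for fixed $x$. Since $\lambda\e^\lambda\int\psi=2\e^\lambda(1-\e^{-\lambda/4})>1.01$, the sum diverges.
\end{proof}

\paragraph{The order of summation.} Even for the corrected shell function, the absolute value in Proposition~\ref{prop:bound} cannot be moved inside the integral over bags. In the model just considered, take $\vec u=(0,0.2,0.6)$. Then
\[
\frac{h_\lambda(\vec W)}{N(C_0)N(C_1)}=\bp(C_0,D_1)\,\frac{N(C_0\cup C_1)}{N(C_0)N(C_1)}-1
\]
either equals $-1$ or is at least $\e^{0.8\lambda}-1>1$. The second case occurs for empty bags. Hence $\int c\,|h_\lambda|\DD\vec V>\sg(u_0,u_1)\sg(u_1,u_2)$. We leave open whether~\eqref{eq:rform} nevertheless converges for all $\lambda<\lambda_*$. We also leave open the same question for the variant in which the shell function is allowed to depend on the core graph.

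A series of the form~\eqref{eq:rform} that may be rearranged freely for all $\lambda<\lambda_*$ is obtained by averaging the shell function over the bags. With $0/0:=0$, put
\begin{equation}\label{eq:avg}
h^*_\lambda(\vec W):=\pi_\lambda(\vec u)\prod_{i=0}^{n-1}\frac{N(C_i)}{\sg(u_i,u_{i+1})}.
\end{equation}
Proposition~\ref{prop:p} gives $\int c\,h^*_\lambda\DD\vec V=\pi_\lambda$ and $\int c\,|h^*_\lambda|\DD\vec V=|\pi_\lambda|$. So with $h^*_\lambda$ in place of $h_\lambda$, the series~\eqref{eq:rform} equals $\gl$ and satisfies the summability statements of~\cite[Theorems~4.12 and~4.13]{JKM} on their full range. This is only a restatement of Theorem~\ref{thm:main}.

\end{document}
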